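# Recovery of Low-Rank Plus Compressed Sparse Matrices at Order-Optimal Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A low-rank matrix is observed after the addition of a sparse matrix that has been multiplied by a known $L\times F$ compression matrix. Existing worst-case guarantees for separating the two by nuclear- and $\ell_1$-norm minimization allow only $O(\sqrt L)$ nonzero entries per column once $F\ge 2L$. This paper removes that barrier with two deterministic theorems. The first needs only a restricted isometry constant and standard incoherence, and it applies to compression matrices without orthonormal rows. The second uses an isometry constant for volumes. For Gaussian compression and a random $L\times T$ component of rank $r$, over nearly the whole range of ranks, it recovers every sparse matrix with $k$ nonzeros per column and $m$ per row, provided that $k\log(eF/L)\lesssim L$, $m\lesssim T$, and $km(r+\log T)\log(eF/L)\lesssim LT$. A converse shows that these conditions are optimal for the convex program up to absolute constants. For principal components pursuit on $n\times n$ matrices with random singular vectors, the tolerable number of adversarial errors per row and column is shown to be of order $n/\sqrt r$, whereas earlier guarantees give $n/r$.

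## I. Introduction

Let $X_0\in\mathbb R^{L\times T}$ have rank $r\geq1$. Let $A_0\in\mathbb R^{F\times T}$ have $s$ nonzero entries, with at most $k\ge1$ in each column and at most $m\ge1$ in each row. The task is to retrieve both matrices from a known $R\in\mathbb R^{L\times F}$ and the data

$$Y=X_0+RA_0. \tag{1}$$

Mardani, Mateos, and Giannakis [1] studied this model in connection with network traffic anomalies. They gave deterministic conditions under which $\{X_0,A_0\}$ is the unique solution of

$$\text{(P1)}\qquad \min_{\{X,A\}}\ \|X\|_*+\lambda\|A\|_1\quad\text{s. to}\quad Y=X+RA .$$

Without $X_0$, model (1) is that of compressed sensing [2]. With $R=I$, (P1) is principal components pursuit (PCP) [3], [4]. For incoherent $n\times n$ matrices, PCP corrects a constant fraction of randomly located errors [4], and order $n/r$ arbitrarily located errors per row and column [5], [6]. Narrowing this factor-$r$ gap through other deterministic conditions was posed as a problem in [5].

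Much less is known for fat $R$. When $F\ge2L$, the conditions of [1, Thm. 1] force $k<\sqrt L$ and $s<\sqrt{2L}\,T/r$ (Section III-B). Rambhatla et al. [7] dispense with the orthonormal rows assumed in [1], but require $s\le T/(2r)$. Chen and Wang [8] use an $\ell_\infty$ analogue of restricted isometry, which they verify for Gaussian $R$ when $k\lesssim\sqrt{L/\log F}$. Other works concern generic measurements of a low-rank plus sparse sum [9], [10], additional direct samples [11], or approximate recovery [12].

The main contribution here is a deterministic analysis that, on random ensembles, locates the worst-case sparsity threshold of (P1) up to constant factors. Section II defines the required isometry constants, and Section III states two recovery theorems. Their proofs (Section IV) construct no dual certificate. They show instead that a matrix preserving the volumes spanned by sparse integer vectors also preserves a smoothed nuclear norm. Section V verifies the conditions for random matrices and proves the converse. Section VI lists limitations, and the Appendix contains the remaining proofs.

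### A. Notational conventions

Transposition and pseudoinversion are written $(\cdot)'$ and $(\cdot)^\dagger$. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, while $\|\cdot\|$ is the Euclidean or spectral norm. Set
$$\|X\|_{1,2}:=\sum_j\|Xe_j\|,\qquad \|X\|_{\infty,2}:=\max_j\|Xe_j\|.$$
For an integer $d\ge 1$, the following norms are dual to each other:
$$\|X\|_{(d)}:=\min_{X=X_1+X_2}\big\{\|X_1\|_*+\sqrt d\,\|X_2\|_F\big\},\qquad \|S\|_{(d)}^*:=\max\big\{\|S\|,\|S\|_F/\sqrt d\big\}.$$

For an index set $\mathcal I$ and a compression matrix $B$, the matrix $B_{\mathcal I}$ is $B$ with the *columns* outside $\mathcal I$ zeroed. For a coefficient matrix $H$, the matrix $H_{\mathcal I}$ is $H$ with the *rows* outside $\mathcal I$ zeroed. The operator $\mathcal P_\Omega$ zeroes the entries outside $\operatorname{supp}(A_0)$.

Positive constants $c,C$, and those hidden in $\lesssim$, are absolute unless stated otherwise. *Exact recovery* means that $\{X_0,A_0\}$ is the unique solution of (P1).

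## II. Incoherence and Isometry Measures

Let $X_0=U\Sigma V'$ be a compact SVD, with $P_U:=UU'$ and $P_V:=VV'$. Following [1], define
$$\gamma_R(U):=\max_i\frac{\|P_URe_i\|}{\|Re_i\|},\qquad \gamma(V):=\max_j\|P_Ve_j\|,\qquad \xi:=\|R'UV'\|_\infty .$$

The restricted isometry constant (RIC) $\delta_q(B)$ is the least $\delta\ge 0$ such that $|\|Bu\|^2-\|u\|^2|\le\delta\|u\|^2$ for all $u$ with at most $q$ nonzeros [2]. The extra normalization constant used in [1] can be absorbed by rescaling $R$, $A_0$, and $\lambda$.

A RIC controls every eigenvalue of a restricted Gram matrix. The next definition largely replaces this by control of their geometric and arithmetic means.

**Definition 1 (Volumetric isometry constants).** Fix a matrix $B$, a set $\mathcal I$ of column indices, and integers $K,d\ge1$. Let $\Pi$ be the orthogonal projector onto $\operatorname{range}(B_{\mathcal I})^\perp$. Call a vector *admissible* if it has integer entries, vanishes on $\mathcal I$, and has $\ell_1$-norm at most $K$.

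Then $\delta_{K,d}(B;\mathcal I)$ is the least $\delta\ge 0$ with the following two properties.

* $\|Bu\|^2\ge(1-\delta)\|u\|^2$ for every $u$ supported on $\mathcal I$.
* If the columns of $Q$ form an orthonormal basis for the span of $n$ linearly independent admissible vectors, $1\le n\le d$, then
$$\det(Q'B'\Pi BQ)^{1/n}\ge1-\delta,\qquad \tfrac1n\operatorname{tr}(Q'B'BQ)\le1+\delta. \tag{2}$$

Also set $\delta_{K,d}(B):=\max_{|\mathcal I|\le K}\delta_{K,d}(B;\mathcal I)$.

**Proposition 1.** *One has $\delta_{K,d}(B;\mathcal I)\le\delta_{|\mathcal I|+Kd}(B)$.*

*Proof:* A vector $u\in\operatorname{range}(Q)$ has at most $Kd$ nonzeros, none in $\mathcal I$. Moreover, $\|\Pi Bu\|=\min_z\|B(u-z)\|$ over $z$ supported on $\mathcal I$, and $\|u-z\|\ge\|u\|$. The RIC therefore gives the bounds in (2) for each eigenvalue separately. The first property is immediate. ∎

The volumetric constant can be far smaller than this bound. A small RIC requires $Kd\le L$, whereas a Gaussian matrix allows $K\asymp L/\log(eF/L)$ and $d\asymp L$ simultaneously (Lemma 4). The underlying fact that random projections preserve volumes is due to Magen [13] and Magen and Zouzias [14].

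## III. Exact Recovery via Convex Optimization

### A. Main results

**Theorem 1.** *For each $\delta\in[0,1)$ there are $c_0,c_1>0$, depending only on $\delta$, with the following property. Suppose that $\delta_{2q}(R)\le\delta$ for an integer $q\geq 1$, and that*
$$\omega:=k\gamma_R^2(U)+m\gamma^2(V)+\frac{k+s\gamma^2(V)}{q}\le c_0. \tag{3}$$
*Then (P1) achieves exact recovery for every positive $\lambda$ in the nonempty interval*
$$2\xi\le\lambda\le c_1\big/\sqrt{k(m+s/q)} .$$

The first two terms of (3) reflect the worst singular vectors having the given incoherence. The next theorem avoids them. From now on, put
$$B:=(I-P_U)R,\qquad \tilde B:=I-P_V .$$

**Theorem 2.** *There is an absolute constant $c_*>0$ such that (P1) achieves exact recovery whenever $\lambda>0$ and the positive integers $K,M,d$ satisfy:*

**I)** $\delta_{K,d}(B)\le\frac1{20}$, $\ \delta_{M,d}(\tilde B)\le\frac1{20}$, *and* $d\ge400r$;

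**II)** $k\le c_*K$, $\ m\le c_*M$, *and* $\ \dfrac r{KM}\le\lambda^2\le\dfrac{c_*}{km+s/d}$;

**III)** $\|R'UV'-S\|_\infty\le\lambda/4$ *for some matrix $S$ with*
$$[S]:=\|S\|_{(d)}^*+\frac{\|S\|_{\infty,2}}{\lambda\sqrt K}+\frac{\|S'\|_{\infty,2}}{\lambda\sqrt M}\le c_* .$$

Condition III) holds with $S=0$ if $\lambda\ge4\xi$. Its general form allows a few large entries in $R'UV'$, which saves a logarithm in Section V. Both theorems depend on $A_0$ only through $k,m,s$, so they hold uniformly over supports, signs, and magnitudes.

### B. Induced recovery results and comparisons

Take $m=k$, and let $\theta:=\max_{i\ne j}|\langle Re_i,Re_j\rangle|$. Theorem 1 of [1] assumes orthonormal rows (before rescaling) and two inequalities. The first is $\omega_{\max}<(1-\mu)^2(1-\delta_k(R))$, where $\mu\in[0,1]$ is the cosine of an angle between subspaces, and
$$\omega_{\max}:=\theta\big[\sqrt2k+s\gamma^2(V)\big]+(1+\delta_1(R))\big[\sqrt2k\gamma_R^2(U)+k\gamma^2(V)+s\gamma_R^2(U)\gamma^2(V)\big].$$
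The second restricts $\xi\sqrt s$ and $\mu\sqrt r$. At the cost of a smaller constant in the first inequality, the other requirements can be dropped.

**Corollary 1.** *If $\delta_1(R)\le\delta<1$ and $\omega_{\max}\le c(\delta)$, then (P1) achieves exact recovery for some $\lambda>0$.*

*Proof:* Take $q=\lfloor(1-\delta)/(4\theta)\rfloor$, which is at least one when $c(\delta)$ is small. Gershgorin's theorem gives $\delta_{2q}(R)\le(1+\delta)/2$, and $\omega\le8\omega_{\max}/(1-\delta)$. Now apply Theorem 1. If $\theta=0$, take $q$ sufficiently large. ∎

The larger gain comes from replacing $\theta$ by $1/q$. For $F\ge2L$, the Welch bound [15] gives $\theta\ge(1-\delta_1(R))/\sqrt{2L}$. Since $\gamma^2(V)\ge r/T$, the first inequality of [1] forces $k<\sqrt L$ and $s<\sqrt{2L}\,T/r$ for every such $R$. In contrast, Gaussian matrices admit $q\asymp L/\log(eF/L)$ [15].

The table compares the guarantees for Gaussian $R$ and random singular vectors. Here $F=T=2L=n$, $\log n\lesssim r\ll n/\log n$, and the nonzeros are spread evenly over rows and columns.

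| Guarantee | Order of the admissible $s$ |
|---|---|
| Mardani, Mateos, and Giannakis [1] | at most $n^{3/2}/r$ |
| Rambhatla et al. [7] | at most $n/r$ |
| Chen and Wang [8] | at most $n^{3/2}/\sqrt r$ |
| Theorem 1 | $n^2/r$ |
| Theorem 2, through Theorem 3a | $n^2/\sqrt r$ |
| Worst-case limit of (P1), Theorem 3b | $n^2/\sqrt r$ |

For PCP, $q$ is arbitrary, and (3) reproduces the scaling of [5]. The improvement for PCP comes from Theorem 2; see Remark 2.

## IV. Proof of the Main Results

### A. A condition for unique optimality

Every feasible point of (P1) has the form $\{X_0+RH,A_0-H\}$. Associate with $H$ the quantities
$$N:=BH\tilde B,\qquad \Delta(H):=\|N\|_*+\lambda\|H\|_1 .$$
The next lemma is a standard null-space argument; cf. [15].

**Lemma 1.** *Exact recovery holds if, for all $H$,*

**C1)** $\lambda\|\mathcal P_\Omega H\|_1\le\Delta(H)/8$, *and*

**C2)** $|\langle R'UV',H\rangle|\le\Delta(H)/2$.

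*Proof:* The subgradient and triangle inequalities give
$$\|X_0+RH\|_*\ge\|X_0\|_*+\langle UV',RH\rangle+\|N\|_*,$$
$$\|A_0-H\|_1\ge\|A_0\|_1+\|H\|_1-2\|\mathcal P_\Omega H\|_1.$$
The cost thus increases by at least $\Delta(H)/4$, which is positive for $H\ne0$. ∎

**Remark 1 (Stability).** Adding a matrix $E$ to $Y$ changes the cost of each $A$ by at most $\|E\|_*$. Under either theorem, any resulting solution therefore obeys $\lambda\|\hat A-A_0\|_1\le8\|E\|_*$.

### B. From volumes to nuclear norms

For $W=\operatorname{diag}(w_j)\succ0$, define
$$f_W(X):=\left\|\begin{bmatrix}X\\W\end{bmatrix}\right\|_*-\operatorname{tr}W,\qquad g_W(X):=\log\det(I+XW^{-2}X').$$
The function $f_W$ is convex and has the following properties.

**p1)** $f_W(X+Z)\le\|Z\|_*+\sum_j\|Xe_j\|^2/(2w_j)$.

Indeed, remove $Z$ by the triangle inequality, and bound the remaining nuclear norm by the sum of the column norms.

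**p2)** If $t>0$ and $t\ge\|S\|$, then $\langle S,X\rangle\le tf_W(X)+t^{-1}\sum_jw_j\|Se_j\|^2$.

To see this, stack $S/t$ above $(I-S'S/t^2)^{1/2}$. The result has orthonormal columns, so it can be used to test the nuclear norm. Then use $(I-S'S/t^2)^{1/2}\succeq I-S'S/t^2$.

**p3)** If $W=wI$, both functions depend only on the nonzero singular values of $X$, and
$$f_W(X)=\sum_i\Big(\sqrt{\sigma_i^2(X)+w^2}-w\Big)\ge\|X\|_*-w\operatorname{rank}(X).$$

In the rest of this subsection $B$ is an arbitrary matrix, $d\ge4$, and $\delta_{K,d}(B;\mathcal I)\le\delta<1$. The projector $\Pi$ is that of Definition 1. The key lemma is proved in Appendix A.

**Lemma 2.** *Let every column of $D$ be a real multiple of an admissible vector, and set $\hat D:=\begin{bmatrix}D\\BD/4\end{bmatrix}$.*

*(i) For each diagonal $W_0\succ0$ there is $x\ge0$ such that $W:=(W_0^2+x^2I)^{1/2}$ satisfies $g_W(D)\le d/8$ and $xd\le16f_W(D)$.*

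*(ii) For each diagonal $W\succ0$ with $g_W(D)\le d/8$,*
$$f_W(\Pi BD)\ge\Big(1-\frac2d\Big)(1-\delta)f_W(D),\qquad \Big(1-\frac2d\Big)f_W(\hat D)\le\Big(1+\frac{1+\delta}{16}\Big)f_W(D).$$

General matrices will be reduced to this case by rounding. A rounding error $z$ that vanishes on $\mathcal I$, with $\|z\|_\infty\le1$ and $\|z\|_1\le K$, satisfies
$$\|z\|^2\le\|z\|_1,\qquad \|Bz\|^2\le4\|z\|_1. \tag{4}$$
For the second bound, note that $z$ is a convex combination of admissible $\{0,\pm1\}$-vectors with at most $\lceil\|z\|_1\rceil$ nonzeros. Thus (2) with $n=1$ gives $\|Bz\|^2\le2\lceil\|z\|_1\rceil$, which suffices if $\|z\|_1\ge1$. Otherwise, the triangle inequality gives $\|Bz\|^2\le2\|z\|_1^2$.

Introduce the compact convex sets
$$\mathcal K(a,b):=\{X_1+X_2:\ \|X_1\|_{(d)}\le a,\ \|X_2\|_{1,2}\le b\}.$$
By duality, $X\in\mathcal K(a,b)$ if and only if
$$\langle S,X\rangle\le a\|S\|_{(d)}^*+b\|S\|_{\infty,2}\quad\text{for all }S. \tag{5}$$

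**Lemma 3.** *Suppose that $\Pi BH\in\mathcal K(a,b)$ and $b\ge\|H_{\mathcal I^c}\|_1/\sqrt K$. Then $H_{\mathcal I^c}$ and $BH_{\mathcal I^c}$ belong to $\mathcal K(Ca,Cb)$, where $C$ depends only on $\delta$. If also $BH\in\mathcal K(a,b)$, then $H\in\mathcal K(Ca,Cb)$.*

*Proof:* The last claim follows from the first, because $H_{\mathcal I}=B_{\mathcal I}^\dagger(BH-BH_{\mathcal I^c})$ and $\|B_{\mathcal I}^\dagger\|\le(1-\delta)^{-1/2}$. For the first claim one may assume $H=H_{\mathcal I^c}$, since $\Pi BH_{\mathcal I}=0$. By continuity one may also assume $a>0$.

Round the entries of each nonzero column $h_j$ toward zero, to integer multiples of $\|h_j\|_1/K$. This gives $H=D+E$ with $D$ as in Lemma 2. By (4), $\|E\|_{1,2}\le b$ and $\|BE\|_{1,2}\le2b$. Hence
$$\Pi BD=N_1+N_2+N_3,\qquad \|N_1\|_*+\sqrt d\|N_2\|_F\le a,\qquad \|N_3\|_{1,2}\le3b,$$
and it remains to prove that $\hat D\in\mathcal K(Ca,Cb)$.

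Fix $S\ne0$, and write $t:=\|S\|_{(d)}^*$ and $\kappa:=\|S\|_{\infty,2}$. Let $W_0$ have diagonal entries $a/d+(t/\kappa)\|N_3e_j\|$, and take $x,W$ from Lemma 2(i). Lemma 2(ii) and p1) yield
$$\frac{1-\delta}2f_W(D)\le f_W(\Pi BD)\le a+\sum_j\frac{\|N_2e_j\|^2+\|N_3e_j\|^2}{w_j}\le2a+\frac{3b\kappa}t .$$
Since $W\preceq W_0+xI$ and $\|S\|_F^2\le t^2d$, property p2) gives
$$\langle S,\hat D\rangle\le tf_W(\hat D)+(a+xd)t+3b\kappa .$$
By Lemma 2, both $f_W(\hat D)$ and $xd$ are at most $16f_W(D)$. Therefore $\langle S,\hat D\rangle\le C(at+b\kappa)$, and (5) concludes the proof. ∎

### C. Proof of Theorem 1

Constants in this subsection may depend on $\delta$. Abbreviate $\gamma_R:=\gamma_R(U)$ and $\gamma:=\gamma(V)$. Let $\epsilon\in(0,1)$ be fixed below, assume $\omega\le\epsilon^2/8$, and set
$$K:=\lceil k/\epsilon^2\rceil,\qquad d:=\lfloor q/K\rfloor.$$
Since $k/q\le\omega$, one has $d\ge4$ and $1/d\le4k/(\epsilon^2q)$.

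Given $H$, sort its rows by decreasing $\ell_1$-norm. Group them into blocks $\mathcal I=\mathcal I_0,\mathcal I_1,\dots$ of size $q$, the last possibly smaller, as is done for vectors in [16]. Proposition 1 gives $\delta_{K,d}(R;\mathcal I)\le\delta$. For $p\ge1$, each row of $H_{\mathcal I_p}V$ has norm at most $\gamma\|H_{\mathcal I_{p-1}}\|_1/q$. Consequently,
$$\|RH_{\mathcal I^c}P_V\|_F\le\sqrt2\sum_{p\ge1}\|H_{\mathcal I_p}V\|_F\le\sqrt{2/q}\;\gamma\|H\|_1. \tag{6}$$

The matrix $\tilde H:=H-H_{\mathcal I}P_V$ agrees with $H$ on the rows outside $\mathcal I$, and
$$R\tilde H=N+P_URH-P_URHP_V+RH_{\mathcal I^c}P_V .$$
Expanding $H$ entrywise, and using $\|Re_i\|\le\sqrt2$, gives
$$\|P_URH\|_{1,2}\le\sqrt2\gamma_R\|H\|_1,\qquad \|P_URHP_V\|_*\le\sqrt2\gamma_R\gamma\|H\|_1.$$
Put $\eta:=\sqrt2(\gamma_R+K^{-1/2})$. These bounds, (6), and $d/q\le1/K$ show that
$$R\tilde H\in\mathcal K\big(\|N\|_*+\gamma\eta\|H\|_1,\ \eta\|H\|_1\big).$$

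Apply Lemma 3 to $R$ and $\tilde H$, and test with $S:=\mathcal P_\Omega\operatorname{sign}(H)$. The Schur test gives $\|S\|\le\sqrt{km}$, so
$$\|S\|_{(d)}^*\le t:=\sqrt{km+s/d},\qquad \|S\|_{\infty,2}\le\sqrt k,\qquad\|S'\|_{\infty,2}\le\sqrt m. \tag{7}$$
The entries of $P_V$ have magnitude at most $\gamma^2$, whence $\|\mathcal P_\Omega(H_{\mathcal I}P_V)\|_1\le m\gamma^2\|H\|_1$. It follows that
$$\|\mathcal P_\Omega H\|_1\le Ct\|N\|_*+\big[C(t\gamma+\sqrt k)\eta+m\gamma^2\big]\|H\|_1. \tag{8}$$

With $t_0:=\sqrt{k(m+s/q)}$, the choice of parameters implies
$$t\le2t_0/\epsilon,\qquad t\gamma\le2\sqrt{k\omega}/\epsilon\le\sqrt k,\qquad \sqrt k\,\eta\le\sqrt2(\sqrt\omega+\epsilon)\le2\epsilon .$$
The bracket in (8) is thus at most $4C\epsilon+\epsilon^2$. Fix $\epsilon$ so that this is at most $1/8$, and put $c_1:=\epsilon/(16C)$. Then C1) holds for $\lambda\le c_1/t_0$, while C2) holds for $\lambda\ge2\xi$.

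Finally, $\xi t_0\le\sqrt2\gamma_R\gamma t_0\le\omega$. The interval for $\lambda$ is therefore nonempty when $c_0:=\min\{\epsilon^2/8,c_1/2\}$. ∎

### D. Proof of Theorem 2

The theorem follows from one inequality that does not involve $A_0$.

**Proposition 2.** *Under condition I), all $H,S\in\mathbb R^{F\times T}$ satisfy*
$$|\langle S,H\rangle|\lesssim\nu\|S\|_{(d)}^*+\Big(\frac{\|S\|_{\infty,2}}{\sqrt K}+\frac{\|S'\|_{\infty,2}}{\sqrt M}\Big)\|H\|_1,\qquad \nu:=\|N\|_*+\sqrt{\frac r{KM}}\,\|H\|_1 .$$

*Proof:* Normalize $\|H\|_1=KM$, so that $\nu=\|N\|_*+\sqrt{rKM}$. Let $\mathcal I$ index the rows of $\ell_1$-norm above $M$, and let $\mathcal J$ index the columns of $\ell_1$-norm above $K$. Then $|\mathcal I|\le K$ and $|\mathcal J|\le M$. With $\Pi$ the projector associated with $(B,\mathcal I)$, set
$$Z:=\Pi BH=\Pi BH_{\mathcal I^c},\qquad\text{so that}\qquad Z\tilde B=\Pi N.$$

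*Step 1: the entries outside rows $\mathcal I$ and columns $\mathcal J$.* Let $\Lambda$ be the coordinate projector onto $\mathcal J^c$. Let $P$ project onto $\operatorname{range}(\Lambda V)$, so that $\operatorname{rank}P\le r$ and $\Lambda P=P$. Then $\Lambda-P$ projects onto the orthogonal complement of $\operatorname{range}(V)+\operatorname{span}\{e_j:j\in\mathcal J\}$. In particular,
$$\Lambda-P=\tilde\Pi\tilde B,\qquad Z(\Lambda-P)=\Pi N(\Lambda-P), \tag{9}$$
where $\tilde\Pi$ is the projector associated with $(\tilde B,\mathcal J)$.

Round toward zero to write $H_{\mathcal I^c}\Lambda=D+E$ with $D$ an integer matrix. The columns of $D$ are admissible for $(\mathcal I,K)$, and its rows are admissible for $(\mathcal J,M)$. By (4), $\|BE\|_F^2\le4KM$.

Apply Lemma 2(i) with $W_0=\sqrt{KM/r}\,I$. This gives $W=wI$; write $f:=f_W$. Since $d\ge400r$,
$$4rw\le4\sqrt{rKM}+0.16f(D). \tag{10}$$
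By p3), Lemma 2(ii) applies with the same $w$ to both $(B,\mathcal I,D)$ and $(\tilde B,\mathcal J,D')$. Using (9), $D=D\Lambda$, $\delta=1/20$, and $d\ge400$, one obtains
$$f(\Pi BD)\ge0.945f(D),\qquad f(D(I-P))\ge0.945f(D),\qquad f(\hat D)\le1.071f(D). \tag{11}$$

The matrices $\hat D$ and $\operatorname{diag}(I,-I)\,\hat D\,(I-2P)$ have the same singular values. Their average has blocks $D(I-P)$ and $BDP/4$, whose row spaces are orthogonal. Convexity and p3) give
$$f(\hat D)\ge f(D(I-P))+f(BDP/4)\ge f(D(I-P))+\tfrac14\|BDP\|_*-rw .$$
Together with (10) and (11), this yields
$$\|BDP\|_*\le0.664f(D)+4\sqrt{rKM}. \tag{12}$$

On the other hand, (9) implies
$$\Pi BD=\Pi BDP+\Pi N(\Lambda-P)-\Pi BE(\Lambda-P).$$
Use p1), (11), (12), and $\|BE\|_F^2/(2w)\le2\sqrt{rKM}$ to find
$$0.945f(D)\le0.664f(D)+\|N\|_*+6\sqrt{rKM}.$$
Hence $f(D)\lesssim\nu$. Then $\|ZP\|_*\le\|BDP\|_*+\sqrt r\|BE\|_F\lesssim\nu$, and (9) gives $\|Z\Lambda\|_*\lesssim\nu$.

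*Step 2: the columns in $\mathcal J$.* The first property in Definition 1, applied to $\tilde B$, says that $\|P_V(I-\Lambda)\|^2\le1/20$. Since $Z=\Pi N+ZP_V$,
$$\|Z\|_*\le\|Z\Lambda\|_*+\|N\|_*+\|Z\|_*/\sqrt{20}.$$
Thus $\|Z\|_*\lesssim\nu$, and Lemma 3 gives
$$H_{\mathcal I^c},\ BH_{\mathcal I^c}\in\mathcal K\big(C\nu,\ C\|H\|_1/\sqrt K\big). \tag{13}$$

*Step 3: the rows in $\mathcal I$.* By (13), $B_{\mathcal I}^\dagger BH_{\mathcal I^c}=X_1+X_2$, where both terms are supported on the rows $\mathcal I$, and
$$\|X_1\|_{(d)}\lesssim\nu,\qquad \|X_2\|_{1,2}\lesssim\|H\|_1/\sqrt K. \tag{14}$$
Put $G:=H_{\mathcal I}+X_2$. Because $|\mathcal I|\le K$, one has $\|G\|_1\le\|H\|_1+\sqrt K\|X_2\|_{1,2}\lesssim\|H\|_1$. Also, $G\tilde B=B_{\mathcal I}^\dagger N-X_1\tilde B$, so $\|\tilde BG'\|_{(d)}\lesssim\nu$. Lemma 3 for $\tilde B$, with the empty index set and $M$ in place of $K$, now gives
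$$G'\in\mathcal K\big(C\nu,\ C\|H\|_1/\sqrt M\big). \tag{15}$$
Since $H=H_{\mathcal I^c}-X_2+G$, the claim follows from (13)–(15) and (5). ∎

To finish the proof of Theorem 2, note that $\lambda^2\ge r/(KM)$ implies $\nu\le\Delta(H)$. Proposition 2 therefore gives
$$|\langle S,H\rangle|\le C[S]\,\Delta(H)\quad\text{for every }S.$$
By (7) and II), $[\lambda\mathcal P_\Omega\operatorname{sign}(H)]\le3\sqrt{c_*}$. By III), $|\langle R'UV',H\rangle|\le(1/4+Cc_*)\Delta(H)$. For small enough $c_*$, both conditions of Lemma 1 hold. ∎

## V. Random Matrices Satisfying the Conditions

### A. Random orthogonal and compression models

Let $L\le T$, and draw $V$ uniformly from the $T\times r$ matrices with orthonormal columns. Independently of $V$, consider either of the following models.

**M1)** $F\ge2L$, the entries of $R$ are i.i.d. $\mathcal N(0,1/L)$, and $U$ is fixed but arbitrary.

**M2)** $F=L$, $R=I$, and $U$ is uniform among the $L\times r$ matrices with orthonormal columns.

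Write $\ell:=\log(eF/L)$ and $\tilde r:=r+\log T$. The next two lemmas are proved in Appendices B and C.

**Lemma 4.** *There is an absolute $c_2>0$ with the following property. Let*
$$K:=\lfloor c_2L/\ell\rfloor,\qquad M:=\lfloor c_2T\rfloor,\qquad d:=\lfloor c_2L\rfloor, \tag{16}$$
*and suppose that $K\ge1$ and $r\le c_2L$. Then $\delta_{K,d}(B)\le1/20$ and $\delta_{M,d}(\tilde B)\le1/20$ with probability at least $1-Ce^{-cL}$.*

**Lemma 5.** *For every sufficiently large constant $C_0$ there is $c>0$ with the following property. Suppose that $\tilde r\le cL$, $\ell\le cL$, and $\tilde r\log T\le L\ell$. Then, with probability at least $1-C/T$, condition III) holds for the parameters (16) and*
$$\lambda=C_0\sqrt{\tilde r\ell/(LT)}. \tag{17}$$

### B. The recovery region

**Theorem 3.** *There are absolute constants $c,C,C_0>0$ with the following property. Under M1) or M2), suppose that $\tilde r\le cL$ and $\tilde r\log T\le L\ell$. With probability at least $1-C/T$, the statements below hold simultaneously for all $\Sigma$, all $1\le k\le F$, and all $1\le m\le T$.*

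**a)** *If*
$$k\ell\le cL,\qquad m\le cT,\qquad km\,\tilde r\ell\le cLT,$$
*then (P1) with $\lambda$ as in (17) achieves exact recovery for every $A_0$ with at most $k$ nonzeros per column and $m$ per row.*

**b)** *If $k\ell\ge CL$ or $km\,\tilde r\ell\ge CLT$, then there is such an $A_0$ for which $\{X_0,A_0\}$ does not solve (P1) for any $\lambda\ge0$.*

*Proof:* a) The claim is vacuous unless $\ell\le cL$. Use the parameters (16), and choose first $C_0$ large and then $c$ small. Lemmas 4 and 5 give I) and III). Their failure probabilities are $O(1/T)$, because $\log T\le cL$.

In II), the bounds on $k$ and $m$ are immediate. The lower bound on $\lambda$ follows from $KM\ge c_2^2LT/(4\ell)$. Since $s\le kT$,
$$\lambda^2\Big(km+\frac sd\Big)\le C_0^2\Big(\frac{km\tilde r\ell}{LT}+\frac2{c_2}\cdot\frac{\tilde r}L\cdot\frac{k\ell}L\Big)\le c_* .$$
Theorem 2 therefore applies.

b) With probability at least $1-C/T$, there is $\zeta\gtrsim\sqrt{\ell/L}$ such that
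$$\|R\|_F^2\le2F,\qquad \gamma^2(V)\gtrsim\tilde r/T,\qquad \|R'y\|_\infty\ge\zeta\|y\|\ \text{ for all }y. \tag{18}$$

The first bound is a chi-square tail estimate under M1), and is trivial under M2). For the second, $\gamma^2(V)\ge r/T$ always. Moreover, the first column of $V$ is distributed as $g/\|g\|$ for a standard Gaussian $g$. With probability $1-O(1/T)$, one has $\|g\|_\infty^2\ge\log T$ and $\|g\|^2\le2T$.

The third bound is trivial under M2). Under M1), it follows by duality from the Gaussian $\ell_1$-quotient property [17], [15, Ch. 11]. That result states that for $F\ge2L$, with probability at least $1-e^{-c'L}$, every $y$ equals $Ru$ for some $u$ with $\|u\|_1\le C'\sqrt{L/\ell}\,\|y\|$, where $c',C'$ are absolute.

Take the $k$ shortest columns of $R$. Averaging over signs yields a vector $a$, with entries $\pm1$ on these indices and zeros elsewhere, such that $\|Ra\|^2\le2k$. Let $b\in\{0,1\}^T$ have $m$ ones, and put $A_0:=ab'$.

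If $\{X_0,A_0\}$ solves (P1), there is $\Gamma\in\partial\|X_0\|_*$ with $R'\Gamma\in\lambda\,\partial\|A_0\|_1$. In particular, $\|\Gamma\|\le1$, $U'\Gamma=V'$, and $\|R'\Gamma\|_\infty\le\lambda$. By (18),
$$\gamma(V)\le\|\Gamma\|_{\infty,2}\le\lambda/\zeta ,$$
so $\lambda>0$. For $j\in\operatorname{supp}(b)$,
$$\lambda k=\langle\Gamma e_j,Ra\rangle\le\lambda\sqrt{2k}/\zeta,\qquad \lambda km=\langle\Gamma,Rab'\rangle\le\sqrt{2km}.$$
Hence $k\zeta^2\le2$ and $km\zeta^2\gamma^2(V)\le2$. In view of (18), these contradict the hypothesis of b) when $C$ is large. ∎

The side condition $\tilde r\log T\le L\ell$ excludes only ranks within a logarithmic factor of $L$. When $F\ge L^2$ and $T\le F$, for instance, it follows from $\tilde r\le L/2$. The theorem then covers ranks proportional to $L$.

**Remark 2 (Principal components pursuit).** Under M2), take $L=T=n$, $k=m$, and $\log n\le r\le cn/\log n$. Then PCP with $\lambda\asymp\sqrt r/n$ corrects every pattern of $cn/\sqrt r$ errors per row and column, even one chosen with knowledge of $X_0$. Some pattern with $Cn/\sqrt r$ errors per row and column defeats every $\lambda$. For this ensemble, the factor-$r$ gap noted in [5] thus shrinks to $\sqrt r$. No guarantee for PCP that uses only the row and column counts of the errors can shrink it further.

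## VI. Closing Comments

Two deterministic guarantees have been obtained for separating a low-rank matrix from a compressed sparse one. The first replaces pairwise column coherence by a RIC. The second determines, up to constants, the worst-case recovery region of (P1) for Gaussian compression and for PCP.

The constants have not been optimized. In particular, Corollary 1 contains [1, Thm. 1] only up to the constant in its first inequality. The converse concerns (P1) with worst-case sparse components, and does not limit other estimators or recovery under random signs. No efficient way to check the volumetric constants is given. Whether they are small for routing matrices of real networks, after suitable preconditioning, is left open.

## Appendix

### A. Proof of Lemma 2

Write $W_y:=(W^2+y^2I)^{1/2}$. Then
$$g_{W_y}(X)=\log\det(y^2I+W^2+X'X)-\log\det(y^2I+W^2).$$
Apply $\int_0^\infty\log\frac{y^2+u^2}{y^2+v^2}\,dy=\pi(u-v)$, valid for $u,v>0$, to the eigenvalues. This gives
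$$f_W(X)=\frac1\pi\int_0^\infty g_{W_y}(X)\,dy, \tag{19}$$
a variant of Coulson's integral formula [18].

*(i)* As $x$ increases, $g_W(D)$ decreases continuously to zero. Take the least $x\ge 0$ with $g_W(D)\le d/8$. If $x=0$, there is nothing more to prove. Otherwise $g_W(D)=d/8$ and $W_y^2\preceq(1+y^2/x^2)W^2$. Concavity of the logarithm gives $g_{W_y}(D)\ge(d/8)/(1+y^2/x^2)$. Substituting into (19) yields $f_W(D)\ge xd/16$.

*(ii)* For $G\succeq0$, let $\pi_n(G)$ be the sum of its $n\times n$ principal minors, with $\pi_0=1$. Put $\mathcal L(G):=\log\det(I+G)=\log\sum_n\pi_n(G)$. The first step is the implication
$$\pi_n(G_1)\le\pi_n(G_2)\ \text{ for all }n\le d\quad\Longrightarrow\quad \mathcal L(G_2)\ge\Big(1-\frac2d\Big)\min\Big\{\mathcal L(G_1),\frac d2\Big\}. \tag{20}$$

By scaling $G_1$ down, one may assume $\mathcal L(G_1)\le d/2$. If $\tau_i$ are the eigenvalues of $G_1$, logarithmic differentiation of $\det(I+zG_1)$ at $z=1$ gives
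$$\frac{\sum_nn\,\pi_n(G_1)}{\sum_n\pi_n(G_1)}=\sum_i\frac{\tau_i}{1+\tau_i}\le\mathcal L(G_1).$$
By Markov's inequality, the terms with $n\le d$ carry at least a fraction $1-\mathcal L(G_1)/d$ of $\sum_n\pi_n(G_1)$. Since $\log(1-u)\ge-2u$ on $[0,1/2]$, (20) follows.

Fix $y\ge0$. Let $G$, $G_-$, and $G_+$ be the Gram matrices of the columns of $DW_y^{-1}$, $\Pi BDW_y^{-1}$, and $\hat DW_y^{-1}$, respectively. Consider any $n\le d$ columns of $DW_y^{-1}$. If they are dependent, all three corresponding principal minors vanish. Otherwise, let $Q$ be an orthonormal basis of their span. The minors of $G_-$ and $G_+$ then equal that of $G$ multiplied, respectively, by
$$\det(Q'B'\Pi BQ)\ge(1-\delta)^n,\qquad \det\Big(I+\frac{Q'B'BQ}{16}\Big)\le\beta^n.$$
Here $\beta:=1+(1+\delta)/16\le9/8$, and the bounds use (2) and the AM–GM inequality. Thus, for $n\le d$,
$$\pi_n((1-\delta)G)\le\pi_n(G_-),\qquad \pi_n(G_+)\le\pi_n(\beta G).$$

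Now $\mathcal L(G)\le g_W(D)\le d/8$. So (20) and concavity give $\mathcal L(G_-)\ge(1-2/d)(1-\delta)\mathcal L(G)$, and also
$$\Big(1-\frac2d\Big)\min\Big\{\mathcal L(G_+),\frac d2\Big\}\le\beta\mathcal L(G)<\frac d4 .$$
As $d\ge4$, the minimum must equal $\mathcal L(G_+)$. Integrating both bounds over $y$ by (19) proves (ii). ∎

### B. Proof of Lemma 4

Let $G$ be a $p'\times n$ matrix with i.i.d. $\mathcal N(0,1/p)$ entries, where $1\le n\le c_2p$ and $(1-2c_2)p\le p'\le p$. For small $c_2$, and with $c$ independent of $c_2$,
$$\Pr\{\det(G'G)^{1/n}<0.97\}+\Pr\{\operatorname{tr}(G'G)/n>1.02\}\le2e^{-cnp}, \tag{21}$$
$$\Pr\{G'G\text{ has an eigenvalue outside }[0.97,1.02]\}\le2e^{-cp}. \tag{22}$$

The trace estimate is a chi-square tail bound. For (22), recall that the singular values of $\sqrt p\,G$ lie within $\sqrt n+u$ of $\sqrt{p'}$ with probability at least $1-2e^{-u^2/2}$ [19].

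For the determinant, Gram–Schmidt expresses $p^n\det(G'G)$ as a product of $n$ independent variables $\chi_v^2$, each with $v\ge0.99p$. For $t=\lfloor p/200\rfloor$,
$$\mathbb E(\chi_v^2)^{-t}=\prod_{i=1}^t(v-2i)^{-1}\le(0.98p)^{-t}.$$
Markov's inequality bounds the first probability in (21) by $(0.97/0.98)^{nt}$. As in [14], the factor $n$ in the exponent permits a union bound over $n$-tuples.

*Gaussian compression.* Fix $\mathcal I$ and $Q$ as in Definition 1. The projector $\Pi(I-P_U)$ has rank at least $L-r-K$. It depends only on $R_{\mathcal I}$, so it is independent of $RQ$. Hence (21), with $p=L$, applies to $\Pi BQ$ and to $BQ$. Likewise, (22) applies to the columns of $B$ indexed by $\mathcal I$.

The number of integer vectors of $\ell_1$-norm at most $K$ is at most
$$\binom{2F+K}{K}\le(3eF/K)^K\le e^{\epsilon L},\qquad \epsilon:=c_2\big(2+\log(3/c_2)\big).$$
The same bound counts the sets $\mathcal I$. The total failure probability is therefore at most $C\sum_{n\ge1}e^{(n+1)\epsilon L-cnL}$. This is exponentially small in $L$ when $c_2$ is small.

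*Random projectors.* Fix $\mathcal J$ with $|\mathcal J|\le M$. On vectors vanishing on $\mathcal J$, the matrix $\tilde\Pi\tilde B$ acts as a uniformly random projector of corank $r$; see (9). By rotational invariance, $Q'\tilde B\tilde\Pi\tilde BQ$ is distributed as
$$(G'G)^{-1/2}G_1'G_1(G'G)^{-1/2},$$
where $G$ is Gaussian of size $(T-|\mathcal J|)\times n$, and $G_1$ omits its first $r$ rows.

By (21) with $p=T$ and AM–GM, the $n$-th root of its determinant is at least $0.97/1.02>0.95$, except with probability $4e^{-cnT}$. The same representation with $T$ rows, together with (22), gives the first property in Definition 1. The trace bound holds because $\|\tilde B\|\le1$. The preceding union bound now applies with $(T,T,M)$ in place of $(L,F,K)$.

Under M2), this argument also treats $B=I-P_U$. ∎

### C. Proof of Lemma 5

Under M1), put $G:=R'U$. Under M2), represent $U=G(G'G)^{-1/2}$. In both cases $G$ is $F\times r$, has i.i.d. $\mathcal N(0,1/L)$ entries, and is independent of $V$. Denote its rows by $g_i'$.

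Chi-square tail bounds and $\log(FT)\le\ell+2\log T$ show that, with probability $1-O(1/T)$,
$$\gamma^2:=\gamma^2(V)\le C_1\tilde r/T,\qquad \max_i\|g_i\|^2\le\rho:=C_1(\tilde r+\ell)/L, \tag{23}$$
where $C_1$ is absolute. Condition on a matrix $V$ satisfying the first bound.

Let $S$ be the entrywise soft-thresholding of $GV'$ at level $\lambda/4$, so that $\|GV'-S\|_\infty\le\lambda/4$. Each entry of $GV'$ exceeds this level in magnitude with probability at most $p:=\exp(-C_0^2\ell/(32C_1))$. Thus
$$pF/L\le\tau:=e^{-u\ell},\qquad u:=C_0^2/(32C_1)-1 .$$

*Spectral norm.* The rows $s_i'$ of $S$ are independent. They are centered, since soft-thresholding is odd. For fixed $z$, the gradient of $\langle z,s_i\rangle$ with respect to $g_i$ is $V'\bar z$, where $\bar z$ retains the entries of $z$ at which the threshold is exceeded. The Gaussian Poincaré inequality therefore gives $\mathbb E\langle z,s_i\rangle^2\le p\|z\|^2/L$. Hence $\mathbb E\,S'S\preceq\tau I$. Also, $\|s_i\|\le\|g_i\|$.

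The matrix Chernoff inequality [20] concerns independent positive semidefinite $T\times T$ matrices of norm at most $\rho$, whose means sum to at most $\tau I$. It states that the norm of their sum exceeds $x\ge\tau$ with probability at most $T(e\tau/x)^{x/\rho}$.

Apply it to $s_is_i'\,\mathbb 1\{\|g_i\|^2\le\rho\}$ with $x=(c_*/4)^2$. The hypotheses give $\rho\log T\le2C_1\ell$. For large $C_0$, the probability is thus at most $T\cdot T^{-xu/(4C_1)}\le1/T$. Together with (23), this shows that $\|S\|\le c_*/4$ with probability $1-O(1/T)$.

*Remaining norms.* Each $\|Se_j\|$ is a $(\gamma/\sqrt L)$-Lipschitz function of a standard Gaussian vector. The scalar Poincaré inequality gives $\mathbb E\|Se_j\|^2\le\tau\gamma^2$. By Gaussian concentration, with probability at least $1-1/T$,
$$\|S\|_{\infty,2}\le\gamma\big(\sqrt\tau+2\sqrt{(\log T)/L}\big)\le3\gamma.$$
Combining this with (16), (17), and (23) yields
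$$\frac{\|S\|_F}{\sqrt d}\lesssim\sqrt{\frac{\tilde r}L},\qquad \frac{\|S\|_{\infty,2}}{\lambda\sqrt K}\lesssim\frac1{C_0},\qquad \frac{\|S'\|_{\infty,2}}{\lambda\sqrt M}\lesssim\frac1{C_0}\sqrt{\frac{\tilde r+\ell}{\tilde r\ell}}\lesssim\frac1{C_0}.$$
Taking $C_0$ large and $c$ small gives $[S]\le c_*/2$, which settles M1).

Under M2), add to $S$ the matrix
$$S_1:=UV'-GV'=G\Theta V',\qquad\Theta:=(G'G)^{-1/2}-I.$$
The singular value bound in Appendix B gives $\|G\|\le2$ and $\|\Theta\|\lesssim\sqrt{\tilde r/L}$, with probability $1-O(1/T)$. Since $\operatorname{rank}S_1\le r\le d$, it follows that $\|S_1\|_{(d)}^*\lesssim\sqrt{\tilde r/L}$. The columns of $S_1$ have norm $O(\gamma)$, and its rows have norm $O(\sqrt\rho)$. As above, $[S_1]\le c_*/2$, so $S+S_1$ satisfies III). ∎
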